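\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newenvironment{Def}{\par\smallskip\noindent\textbf{Definition.}\ }{\par\smallskip}
\newenvironment{Rem}{\par\smallskip\noindent\textbf{Remark.}\ }{\par\smallskip}
\newenvironment{Proof}[1][]{\par\smallskip\noindent\textit{Proof#1:}\ }{\hfill$\Box$\par\smallskip}

\begin{document}

\title{The Birman-Wenzl algebra of a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morton and Wassermann identified the Birman-Wenzl algebra with Kauffman's algebra of tangles over a disc, and Goodman and Hauschild proved the corresponding result for the annulus. We extend the isomorphism to every compact connected oriented surface $\Sigma$, closed or not, over the original coefficient ring $\Lambda$. When $\Sigma$ has boundary we construct an explicit basis over the skein algebra of links, indexed by Brauer connectors whose arcs are labelled by $\pi_1(\Sigma)$. Unless $\Sigma$ is a disc or a sphere, the tangle algebra on $n\ge1$ strings is not finitely generated. We show that it is nevertheless a corner of a finitely presented algebra of Birman-Wenzl type on $n+4$ strings, and that the same construction fails on $n+2$ strings.
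\end{abstract}

\section{Introduction}

The algebra $BW_n$ of Birman and Wenzl \cite{BW} and Murakami \cite{Mu} gives an algebraic setting for Kauffman's two-variable link invariant \cite{K}. Its relations are modelled on tangles, but it is not evident that they are complete. A word in the generators gives a tangle with at most $n$ points on each level, while an isotopy between two such tangles may pass through much wider ones. Morton and Wassermann \cite{M} proved that $BW_n$ is indeed isomorphic to the tangle algebra $MT_n$ of \cite{MT}, and constructed a basis indexed by Brauer's connectors.

Tangles make sense over any oriented surface $\Sigma$, and give an algebra $MT_n(\Sigma)$. Goodman and Hauschild \cite{GH} proved the isomorphism and basis theorems for the annulus, where the skein algebra of links is central and can be absorbed into the coefficients. Cyclotomic quotients were treated in \cite{GHM,WY}, and in another direction the basis theorem was extended to Coxeter types $D$ and $E$ in \cite{CGW,CW}.

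Less is known for other surfaces. Lieberum \cite{L} determined the module $MT_0(\Sigma)$ when $\Sigma$ has boundary. Morton, Pokorny and Samuelson \cite{MPS} presented the algebra $MT_0$ of the torus. Tubbenhauer and Vaz \cite{TV} studied diagram algebras for planar surfaces in which closed curves are replaced by scalars. In the Homflypt setting, Morton and Samuelson \cite{MS} observed that braids do not in general generate the tangle algebra, because of the closed curves. For general $\Sigma$ these curves commute neither with each other nor with the braids.

In this paper we define an algebra $BW_n(\Sigma)$ by generators and relations, and prove that
\[ BW_n(\Sigma)\cong MT_n(\Sigma) \]
for every compact connected oriented surface and every $n\ge1$ (theorem \ref{main}). Neither of the parameters $z$ and $\delta$ is inverted. When $\Sigma$ has boundary the algebra is free over $\Theta=MT_0(\Sigma)$, with an explicit basis of connectors labelled by $\pi_1(\Sigma)$. We also present $\Theta$ itself, for every surface (theorem \ref{links}). We make no claim about bases when $\Sigma$ is closed.

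One would prefer finitely many generators and relations, as for the disc. There is a natural finitely presented candidate $W_n(\Sigma)$, generated by the surface braids and the $e_i$. It cannot equal $MT_n(\Sigma)$ unless $\Sigma$ is simply connected. Our second main result (theorem \ref{four}) is that the discrepancy vanishes on the left ideal generated by $e_1e_3$. As a consequence
\[ MT_n(\Sigma)\cong f\,W_{n+4}(\Sigma)\,f,\qquad f=f^2=e_2e_4e_1e_3, \]
for all $\Sigma$ and $n\ge1$. For every surface which is not simply connected, the statement with $e_1$ in place of $e_1e_3$ is false.

The proofs differ from the algebraic induction of \cite{M,GH}. We fix the projection of a tangle to $\Sigma$ and vary only its height function. The completeness of the relations then reduces to the connectedness of a space of functions on a $1$-manifold. The accompanying induction on crossings adapts the method of Lickorish and Millett \cite{LM}, and our sums over walks are a form of the skein template algorithm of Jaeger and Kauffman \cite{J,K2}.

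The paper has seven sections. Section 2 defines the algebras. Section 3 turns tangles of bounded width into words in the generators. In section 4 we construct the basis, and in section 5 we present $\Theta$. Section 6 proves the isomorphism, and section 7 deals with the finite presentation.

\section{Three algebras attached to a surface}

Throughout, $\Sigma$ is a compact connected oriented surface, and
\[ \Lambda={\bf Z}[\lambda^{\pm1},z,\delta]/\langle\lambda^{-1}-\lambda-z(\delta-1)\rangle . \]
A {\em framed point} is an interior point of $\Sigma$ with a non-zero tangent vector. We fix framed points $p_1,p_2,\dots$, as many as are needed, in this order along a straight segment in some chart, with equal vectors perpendicular to the segment.

\subsection{The tangle algebra}

An {\em $(m,n)$-tangle} is a compact $1$-manifold properly embedded in $\Sigma\times[0,1]$ and framed by a nowhere zero section of its normal bundle. Its ends are the framed points $p_1,\dots,p_m$ at the top and $p_1,\dots,p_n$ at the bottom. The product $ST$ has $S$ above $T$. We speak of {\em top}, {\em bottom} and {\em through} arcs, according to the position of their ends.

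Write $G_i$ and $E_i$ for the usual crossing and cup-cap on strings $i,i+1$, drawn over the segment with constant framing, and $G,E$ for their two-string versions. Let $t$ be the full twist of the framing which is isotopic to the curl made by closing one string of $G$.

\begin{Def}
The $\Lambda$-module $MT(m,n)$ is spanned by the isotopy classes of $(m,n)$-tangles, subject to the local relations
\[ G-G^{-1}=z(1-E),\qquad t=\lambda^{-1},\qquad T\amalg O=\delta T, \]
where $O$ is a trivially framed unknot in a ball. The first of these is the {\em skein relation}. The {\em tangle algebra} is $MT_n=MT_n(\Sigma)=MT(n,n)$, and we put $\Theta=MT_0$.
\end{Def}

Our diagrams are drawn on $\Sigma$. Displace the bottom ends slightly, so that all ends have distinct projections. Near each end fix a slanting germ of string for which the upward vertical represents the given framing. A {\em shadow} is a generically immersed compact $1$-manifold in $\Sigma$ with the projections of these germs as its ends. A {\em diagram} is a shadow with a choice of overpass at each crossing; it represents a tangle with vertical framing.

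By Reidemeister's general position argument, $MT(m,n)$ is spanned by the isotopy classes of diagrams, subject only to the skein relation and the following {\em moves} $D=\kappa D'$.
\begin{itemize}
\item Move O deletes a small circle, with $\kappa=\delta$.
\item The end move pulls a strand out from under a top end, or from over a bottom end, with $\kappa=1$.
\item Reidemeister's move I has $\kappa=\lambda^{\pm1}$, and moves II and III have $\kappa=1$.
\end{itemize}

\subsection{The reduced Birman-Wenzl algebra}

Let $F_n=F_n(\Sigma)$ be the framed braid group, that is, the fundamental group of the space of $n$ unordered distinct framed points. It contains the elementary braids $g_i$ and the twists $t_i$.

A {\em ribbon braid} is an element of $F_n$ whose first two strings are the edges of a thin ribbon running from $p_1p_2$ to $p_1p_2$, both framed by the same normal to the ribbon. It is {\em solitary} if it can be drawn in this way with the other strings vertical and constantly framed. Such braids are familiar from the theory of plats \cite{H}.

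\begin{Def}
The {\em reduced algebra} $W_n=W_n(\Sigma)$ is generated over $\Lambda$ by the group $F_n$ and elements $e_1,\dots,e_{n-1}$, with relations
\begin{align}
& g_i-g_i^{-1}=z(1-e_i), \label{r1}\\
& e_i^2=\delta e_i, \label{r2}\\
& e_ig_j=g_je_i,\quad e_ie_j=e_je_i &&(|i-j|>1), \label{r3}\\
& e_ie_je_i=e_i,\quad g_ig_je_i=e_je_i=e_jg_ig_j &&(|i-j|=1), \label{r4}\\
& t_i=\lambda^{-1},\quad g_ie_i=e_ig_i=\lambda e_i,\quad e_ig_je_i=\lambda^{-1}e_i &&(|i-j|=1), \label{r5}\\
& he_1=e_1h,\quad h'e_1=e_1, \label{r6}
\end{align}
where $h$ is any ribbon braid and $h'$ is any solitary ribbon braid.
\end{Def}

The group $F_n$ is finitely presented; see \cite{BG} for explicit presentations. The ribbon braids and the solitary ones form finitely generated subgroups, and it suffices to impose (\ref{r6}) for their generators. Hence $W_n$ is a finitely presented algebra. All the relations hold for tangles, so there is a homomorphism $\varphi:W_n\to MT_n$ with $\varphi(g_i)=G_i$ and $\varphi(e_i)=E_i$.

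\subsection{The Birman-Wenzl algebra}

Suppose first that $\Sigma$ has boundary, and continue the segment through $p_1,p_2,\dots$ until it reaches $\partial\Sigma$. Removing a thin neighbourhood of a final part of the segment leaves a copy $\Sigma_j$ of $\Sigma$ containing just $p_1,\dots,p_j$. Adding vertical strings outside $\Sigma_j$ gives homomorphisms $F_j\to F_{j+1}$ and $MT_j\to MT_{j+1}$, which we omit from the notation. Closing the last string by a vertical string over $p_{j+2}$ gives an $MT_j$-bimodule map $\varepsilon:MT_{j+1}\to MT_j$. For $w\in F_1$ put $\theta_w=\varepsilon(w)\in\Theta$.

Let $U$ be the half-disc removed to form $\Sigma_0$. Join the $2n$ ends to $\Sigma_0$ by disjoint paths in $U$ perpendicular to the segment, called {\em leads}. A shadow or diagram is {\em based} if it meets $U$ exactly in the leads. Attaching $U\times[0,1]$, with its strings, to $\Sigma_0\times[0,1]$ merely adds a collar to part of the boundary. Hence $MT_n$ is spanned by based diagrams, subject only to the skein relation and the moves O, I, II, III in $\Sigma_0$.

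A {\em walk} on a based $(1,1)$-diagram $D$ runs from the top end to the bottom end by the following rules. If it first reaches a crossing along the overpass, it goes straight on. If it first reaches a crossing along the underpass, it may go straight on or turn either way. At a second visit it leaves by the unused edge. A turn smooths the crossing. Viewing that crossing as $G$, give the turn weight $z$ if the smoothing is $1$, and weight $-z$ if it is $E$.

For a walk $s$ let $a(s)$ be the product of its weights. Let $w_s\in F_1$ be the vertically framed string which descends along $s$, and let $L_s\in\Theta$ be the link formed by the unused edges. Put
\[ \langle D\rangle=\sum_s a(s)\,w_sL_s . \]
Applying $G=G^{-1}+z-zE$ at each crossing first reached along the underpass shows that $D=\langle D\rangle$ in $MT_1$. For a $(1,1)$-tangle $T$ we compute $\langle T\rangle$ from any based diagram; theorem \ref{basis} will show that the choice is immaterial.

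\begin{Def}
If $\partial\Sigma\ne\emptyset$, the {\em Birman-Wenzl algebra} $BW_n(\Sigma)$ is generated by the algebras $W_n(\Sigma)$ and $\Theta$, with relations
\begin{align}
& \theta g_i=g_i\theta,\qquad \theta e_i=e_i\theta, \label{r7}\\
& e_1we_1=\theta_we_1, \label{r8}\\
& \theta w=\langle\theta w\rangle, \label{r9}
\end{align}
for all links $\theta$ and all $w\in F_1$.
\end{Def}

Generators and relations for $\Theta$ are given in section 5.

Now write a closed surface as $\widehat\Sigma$, obtained from $\Sigma$ by capping its single boundary circle with a disc. Regard the cap, together with a collar containing the segment, as a plane disc, and treat the cap as an extra string in position $n+1$. Let $\omega\in F_1$ be the loop round the boundary given by $(g_1\cdots g_{n-1}g_n^2g_{n-1}\cdots g_1)^{-1}$, with constant framing in this plane. It does not depend on $n$. For $v\in F_1$ put $\bar v=\langle\varepsilon(G_1vE_1)\rangle$ and
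\[ v^{(i)}=g_{i-1}\cdots g_1\,v\,g_1\cdots g_{i-1},\qquad
\bar v^{(i)}=g_{i-1}^{-1}\cdots g_1^{-1}\,\bar v\,g_1^{-1}\cdots g_{i-1}^{-1}. \]
Thus $\omega^{(n)}\in F_n$ takes $p_n$ round the cap alone.

\begin{Def}
The algebra $BW_n(\widehat\Sigma)$ is the quotient of $BW_n(\Sigma)$ by the relations
\begin{align}
& \omega^{(n)}=1, \label{r10}\\
& \lambda^{-2}\theta_{v\omega^{-1}}=\theta_v+z\sum_{i=1}^n\bigl(\lambda^{-1}v^{(i)}-\bar v^{(i)}\bigr)\qquad(v\in F_1). \label{r11}
\end{align}
\end{Def}

\begin{Rem}
For the disc we recover $BW_n$. Here $\Theta=\Lambda$ by Kauffman's theorem \cite{K}, and (\ref{r7})--(\ref{r9}) add nothing. The solitary ribbon braids are generated by $g_1^2t_1t_2$ and the conjugates of $g_2g_1^2g_2$ by braids on strings $3,\dots,n$. Together with the framed braids on those strings they generate all ribbon braids. So (\ref{r6}) follows from (\ref{r3}), (\ref{r5}), the identity $g_2g_1^2g_2e_1=e_1e_2e_1=e_1$ and its reverse. Relation (\ref{r3}) and the last equality in (\ref{r4}) are used tacitly in \cite{M}.

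For the annulus, $\Theta$ is a polynomial ring \cite{T} and (\ref{r7}), (\ref{r9}) make it central. This is the setting of \cite{GH}.
\end{Rem}

\section{Narrow tangles and words}

A height function on a compact $1$-manifold, taking the values $1$ and $0$ exactly at the top and bottom ends, is {\em excellent} if it is a Morse function with distinct critical values. A generic path of height functions is excellent except at finitely many moments, when either two critical values are exchanged or two critical points are born or die \cite{C}.

\begin{Def}
An excellent function is {\em narrow} if it takes each value at most $n$ times. A {\em narrow path} is a generic path whose excellent members are narrow. A tangle or an isotopy is narrow if its height function, or path of height functions, is narrow.
\end{Def}

A {\em box} is the product of a disc in $\Sigma$ with an interval of heights.

\begin{Proposition}\label{word}
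Each narrow $(n,n)$-tangle $T$ determines an element $\psi(T)\in W_n$ with the following properties.
\begin{itemize}
\item[(i)] $\varphi\psi(T)=T$, and any word in $F_n$ and the $e_i$ is the value of $\psi$ on the tangle made by stacking its letters.
\item[(ii)] $\psi$ is unchanged by narrow isotopy.
\item[(iii)] $\psi$ satisfies the three defining relations of $MT_n$ whenever the tangles are narrow and the relation takes place, in standard position, in a box whose levels contain no other critical points.
\end{itemize}
\end{Proposition}

\begin{Proof}
Straighten $T$ near each critical point to a small vertical semicircle, framed perpendicularly to its plane. Since $T$ is narrow, there are at least as many minima as maxima above any level, and the total numbers are equal. We can therefore match each minimum with a lower maximum.

Join each matched pair by a {\em guide}. This is a framed monotone arc which agrees with the framing of $T$ at its ends, and otherwise avoids $T$ and the other guides. Replace each guide, with the semicircles at its ends, by the two edges of a thin ribbon perpendicular to its framing. The result is a framed $n$-braid.

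Mark each ribbon at one level, using distinct levels. At each mark choose a path $k$ from the configuration on that level to $\{p_1,\dots,p_n\}$ which carries the marked ribbon, as a ribbon, to $p_1p_2$, and insert $ke_1k^{-1}$. Reading from the top gives a word in $F_n$ and $e_1$. This is $\psi(T)$.

To check the choices we use the braid $u=g_2g_3g_1g_2$, which interchanges two adjacent ribbons. Relations (\ref{r3}) and (\ref{r4}) give
\begin{equation}\label{swap}
ue_1=e_3u,\qquad ue_1e_3=e_3e_2e_1e_3=e_1e_3 .
\end{equation}

{\em Marks.} Two choices of $k$ differ by a ribbon braid, which commutes with $e_1$. For the same reason a mark may slide along its ribbon until it reaches the level of another mark. There we carry the two ribbons to $p_1p_2$ and $p_3p_4$. By (\ref{swap}) the marks read $e_1$ and $e_3$, so they can pass each other.

{\em Guides.} Compare two guides for the same pair, keeping the others fixed. After an isotopy of guides they agree at the levels of all other marks. Between consecutive such levels the two braids differ only in the path of one ribbon, and so differ by $khk^{-1}$ with $h$ solitary. Slide the mark of this ribbon into the interval and use $he_1=e_1$. Doing this in each interval converts one guide into the other.

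{\em Matching.} If two guides meet a common level, put both marks there and insert $u$ just above them. By (\ref{swap}) this exchanges their lower ends without changing $\psi(T)$. Such exchanges connect any two matchings. Indeed, take the highest maximum at which they differ. In the first matching, the guides from its two proposed partners both reach the level just above it, so one exchange removes this difference. Now continue downwards.

{\em Straightening.} The only discrete choice is the number of half-turns given to the framing about the tangent at a critical point. Put the mark next to that point. An extra half-turn twists the two legs by half-turns in opposite senses, and we then rotate the pair rigidly through $\pi$ to restore the standard position. Apart from changing the guide, this inserts a factor $(g_1t_j)^{\pm1}$ next to $e_1$, with $j=1$ or $2$. It is absorbed by (\ref{r5}).

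Thus $\psi$ is well defined. Property (i) is clear, since (\ref{r4}) shows that a mark on a straight ribbon at $p_ip_{i+1}$ reads $e_i$.

For (ii), all choices can be carried along while the height function stays excellent. When two critical values are exchanged, one matching serves on both sides; for a maximum and a minimum, choose it on the side where the maximum is higher. Just before a death there is a small zigzag in a vertical plane, which we frame perpendicularly to the plane. One guide arrives at its maximum and another leaves its minimum. With their marks next to the zigzag the word reads locally $e_1e_2$ or $e_2e_1$. The relations $e_1e_2=e_1g_2g_1$ and $e_2e_1=e_2g_1g_2$ replace this by a single marked ribbon passing the straightened string, as required.

Finally (iii) follows from (\ref{r1}), (\ref{r2}) and $t_i=\lambda^{-1}$. For $E$ we use the short guide inside the box. For the circle we interrupt a guide which passes its level.
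\end{Proof}

Let $C$ be a compact $1$-manifold with $n$ top ends, at most $n$ bottom ends, and $r$ through arcs. Call an excellent function on $C$ {\em layered} if it satisfies two conditions. First, through arcs have no critical points, other arcs have one, and circles have two. Second, going down, we meet the minima of the top arcs, then the circles one at a time, and then the maxima of the bottom arcs. A layered function is narrow provided that $r\le n-2$ or there are no circles.

\begin{Lemma}\label{heights}
\begin{itemize}
\item[(i)] Every narrow function on $C$ is joined to a layered one by a narrow path along which the number of points on each level does not increase.
\item[(ii)] Two narrow layered functions with the circles in the same order are joined by a narrow path whose excellent members are layered.
\item[(iii)] If $r\le n-4$, any two narrow functions on $C$ are joined by a narrow path.
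\end{itemize}
\end{Lemma}

\begin{Proof}
If a component has too many critical points, choose two consecutive ones with the least difference in height. The neighbouring monotone pieces extend beyond their two levels, so we can lower the maximum until it cancels the minimum. Repeat as often as possible. Then raise the minima of the top arcs, lower the maxima of the bottom arcs, and shrink the ranges of the circles to disjoint subintervals. No step adds points to any level, which proves (i).

For (ii), slide the critical points along their components and adjust the critical values. The only exchanges are among the minima of top arcs or among the maxima of bottom arcs. For (iii), moving one circle past the next produces levels with at most $r+4$ points.
\end{Proof}

A height function which separates the two points over each crossing of a shadow $S$ defines a vertically framed tangle, which we call a {\em lift} of $S$.

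\begin{Lemma}\label{lifts}
\begin{itemize}
\item[(i)] Let $T,T'$ be narrow lifts of $S$ whose height functions are joined by a narrow path. Then skein relations at crossings of $S$ give an equation
\[ T-T'=\sum_i\pm z(T_i^0-T_i^\infty), \]
where $T_i^0,T_i^\infty$ are narrow lifts of smoothings of $S$ at one crossing, and this equation remains true when $\psi$ is applied to every term.
\item[(ii)] If $S$ has a narrow lift, every move of shadows $S\to S'$ is covered by a move $T=\kappa T'$ between narrow lifts with $\psi(T)=\kappa\psi(T')$.
\end{itemize}
\end{Lemma}

\begin{Proof}
(i) After a small perturbation the path gives a narrow isotopy, interrupted by finitely many crossing changes, each at a regular level of an excellent function. At such a moment the two branches lie, in suitable local coordinates, in a slanting plane transverse to the framing. Of the two smoothings in this plane, one is monotone and the other has a minimum above a maximum. Both are narrow. A level-preserving shear makes the plane vertical, and the four local tangles become $G,G^{-1},1,E$ in a box. Now apply proposition \ref{word}.

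(ii) For move O use a layered lift and proposition \ref{word}(iii). Any other move is a homotopy involving at most three intervals of the underlying $1$-manifold. Reparametrise a narrow function so that it is monotone on these intervals, with disjoint ranges. The homotopy then lifts to a level-preserving isotopy. This preserves the vertical framing, except for one twist in move I.
\end{Proof}

\begin{Rem}
The proof uses only properties (ii) and (iii) of proposition \ref{word}. We shall also apply it to two variants of $\psi$, in sections 5 and 7.
\end{Rem}

\section{A basis of labelled connectors}

We need a way to define linear maps on tangle modules. Let $M$ be a $\Lambda$-module. Let ${\cal G}$ be a set of pairs $(D,v)$, with $D$ a diagram and $v\in M$, which is closed under isotopy of $D$ and contains at least one pair over every shadow.

Call two pairs $(D,v),(D',v')$ over a shadow $S$ {\em linked} if there are $c_i\in\Lambda$ and pairs $(D_i,v_i)\in{\cal G}$ over proper smoothings of $S$ such that $v-v'=\sum c_iv_i$, while $D-D'=\sum c_iD_i$ follows from skein relations at crossings of $S$ and its smoothings. This is an equivalence relation.

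\begin{Lemma}\label{extend}
Suppose that
\begin{itemize}
\item[(a)] any two pairs over the same shadow are linked, and
\item[(b)] every move of shadows is covered by a move $D=\kappa D'$ with $(D,v)$ and $(D',v')$ in ${\cal G}$ and $v=\kappa v'$.
\end{itemize}
Then there is a linear map $\Phi:MT(m,n)\to M$ with $\Phi(D)=v$ for all $(D,v)\in{\cal G}$, and these diagrams $D$ span $MT(m,n)$. The same holds if all diagrams are required to be based.
\end{Lemma}

\begin{Proof}
Spanning follows by switching crossings and induction on their number.

Suppose that $\Phi$ has been defined on isotopy classes of diagrams with fewer than $k$ crossings, satisfies the skein relation there, and takes the prescribed values. The diagrams over a shadow with $k$ crossings are the vertices of a $k$-cube, and the skein relation prescribes the increment of $\Phi$ along each edge. The increments round a square sum to zero, since both ways of computing the second difference give
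\[ z^2\bigl(\Phi(D^{00})-\Phi(D^{0\infty})-\Phi(D^{\infty0})+\Phi(D^{\infty\infty})\bigr). \]
So $\Phi$ extends over the cube, uniquely up to a constant. By (a), exactly one constant gives all the prescribed values. Uniqueness ensures isotopy invariance. This defines $\Phi$ on all diagrams.

It remains to show that the defect $\Phi(D)-\kappa\Phi(D')$ of each move vanishes. We treat move O, the end move and moves I, II, III in that order, each by induction on the number of crossings outside the disc of the move. Switching an outside crossing changes the defect by defects with fewer outside crossings, which vanish. By (b), it is now enough to show that the defect is independent of the permitted choice of crossings inside the disc.

For the first two moves there is no choice. For move I, the values on the two curls differ by $z(\delta-1)\Phi(D')=(\lambda^{-1}-\lambda)\Phi(D')$, as required. For move II the skein relation gives
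\[ GG^{-1}-G^{-1}G=z(G^{-1}E-EG^{-1}), \]
on which $\Phi$ vanishes by move I. For move III the choices correspond to the six orderings of the three strands by height. Interchanging two neighbours in the ordering switches one crossing on each side of the move. The defect changes by the defects for sliding the third strand over or under the two smoothings. Each such slide is an isotopy or a pair of moves II.
\end{Proof}

For the rest of this section $\Sigma$ has boundary. Put $R=\Lambda[F_1]/\langle t-\lambda^{-1}\rangle$. A nowhere zero vector field gives $F_1\cong\pi_1(\Sigma)\times\langle t\rangle$, so $R\cong\Lambda[\pi_1(\Sigma)]$.

A {\em connector} $c$ is a pairing of the $2n$ ends. For each $c$, order its arcs with the top arcs first, the through arcs next and the bottom arcs last. Direct them, with the through arcs pointing down. Choose $n$ disjoint bands of heights, numbered from the top.

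Let $\gamma_1,\dots,\gamma_n$ be immersed paths in $\Sigma_0$ which join the leads according to $c$. Let $T_c(\gamma)$ be the vertically framed tangle whose $i$th arc descends through the $i$th band as it runs along $\gamma_i$, and is monotone over each of its leads. Its height function is layered and narrow.

Choose guides lying over $U$, independently of $\gamma$. In the $i$th band only one string of the resulting braid leaves $U$. A fixed braid in $U$ parks the others at $p_2,\dots,p_n$ and makes this string start and finish at $p_1$. Therefore $\psi(T_c(\gamma))$ has the form
\begin{equation}\label{bc}
b_c(w_1,\dots,w_n)=x_0w_1x_1w_2\cdots w_nx_n .
\end{equation}
Here the $x_i$ are words in $g_k^{\pm1}$, $t_k^{\pm1}$ and $e_k$ which depend only on $c$, and $w_i\in F_1$ is $\gamma_i$ closed up by fixed framed paths. Every $n$-tuple in $F_1$ arises in this way.

\begin{Theorem}\label{basis}
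For each connector $c$ choose $j=j(c)$ with $0\le j\le n$. The map
\[ \beta:\bigoplus_c R^{\otimes j}\otimes\Theta\otimes R^{\otimes(n-j)}\longrightarrow MT_n, \]
which inserts the element of $\Theta$ next to $x_j$ in the image of {\rm(\ref{bc})}, is an isomorphism. In particular $MT_n$ is a free right $\Theta$-module, with basis the elements $\varphi(b_c(w_1,\dots,w_n))$ for $w_i\in\pi_1(\Sigma)$.
\end{Theorem}

\begin{Proof}
Consider the based diagrams consisting of some $T_c(\gamma)$ and a link diagram $L$ which lies under the first $j$ arcs and over the others. Pair such a diagram with
\[ w_1\otimes\cdots\otimes w_j\otimes L\otimes w_{j+1}\otimes\cdots\otimes w_n \]
in the summand for $c$.

Two of these diagrams over one shadow differ only at crossings of $L$. So condition (a) of lemma \ref{extend} follows from the skein relation in $\Theta$. Given a move of shadows, choose the crossings of $L$ so that its strands in the disc of the move are ordered by height. The move is then a permitted move of diagrams. It changes $L$ by at most one move, and it changes no $w_i$ except by a twist in move I. This gives (b).

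The resulting map $\Phi$ satisfies $\Phi\beta=1$, and $\beta$ is onto because our diagrams span. For the last statement take $j(c)=n$, noting that $\Theta$ commutes with $\varphi(x_n)$.
\end{Proof}

\section{Generators and relations for the algebra of links}

In this section $\Sigma$ may be closed. The plat closure of a braid $b\in F_2$ is a knot with one maximum and one minimum. Take a generator $[b]$ for each $b\in F_2$, and impose the relations
\begin{align}
& [1]=\delta,\qquad [hb]=[bh]=\chi(h)[b], \label{t1}\\
& [bg_1b']-[bg_1^{-1}b']=z\bigl([bb']-[b][b']\bigr). \label{t2}
\end{align}
Here $h$ is a ribbon braid, $g_1$ or $t_i$, and $\chi(h)$ is $1$, $\lambda$ or $\lambda^{-1}$ respectively. These relations have the same shape as those of Ng's cord algebra \cite{N}.

Call a link narrow if its height function is excellent, with at most two points on each level. Such a link $L$ is a stack of plat closures of $2$-braids, and so gives a product $\psi(L)$ of generators. As in proposition \ref{word}, the choices made at an extremum change a braid only by ribbon braids and factors $(g_1t_j)^{\pm1}$. Hence $\psi(L)$ is well defined, by (\ref{t1}). A narrow isotopy has no births, deaths or exchanges, so $\psi$ has property (ii) of that proposition. Property (iii) follows from (\ref{t1}) and (\ref{t2}).

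A generic directed closed curve $\gamma$ with a base point lifts to a narrow knot, which descends all the way round from the base point and then returns steeply. Write $[\gamma]$ for the value of $\psi$ on this knot.

Given two such curves in general position, consider the diagram with the knot for $\gamma$ above the knot for $\gamma'$. Walk from the base point of $\gamma'$, by the rules of section 2, until the walk closes up. Then walk on the unused edges from a new base point, and continue until all edges are used. New base points and directions may be chosen by any rule, except that we use those of $\gamma$ when the first walk makes no turns. A sequence $s$ of walks has a weight $a(s)$ and traces curves $\gamma_1^s,\dots,\gamma_{m(s)}^s$. Our last relation is
\begin{equation}\label{t3}
[\gamma][\gamma']=\sum_s a(s)\,[\gamma_1^s]\cdots[\gamma_{m(s)}^s].
\end{equation}
The term without turns is $[\gamma'][\gamma]$. Thus (\ref{t3}) is a commutator formula, deforming Goldman's bracket of unoriented curves \cite{G}.

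\begin{Theorem}\label{links}
For every $\Sigma$, the algebra $\Theta$ is presented by the generators $[b]$, $b\in F_2$, and the relations {\rm(\ref{t1})--(\ref{t3})}.
\end{Theorem}

\begin{Proof}
Let $\Theta'$ be the algebra so presented. Plat closure gives a homomorphism $\Theta'\to\Theta$. Pair the diagram of each narrow lift $L$ with $\psi(L)\in\Theta'$.

Two narrow lifts of a shadow with the components in the same order are joined by a narrow path, as in lemma \ref{heights}(ii). They are linked by lemma \ref{lifts}(i). In particular each is linked to a stack of descending knots. Relation (\ref{t3}), multiplied on either side by the remaining knots, links this to the stack with two neighbours interchanged. So (a) holds in lemma \ref{extend}, while (b) is lemma \ref{lifts}(ii).

We obtain $\Phi:\Theta\to\Theta'$. Every narrow link becomes a lift of a shadow after a narrow isotopy and some twists, so $\Phi=\psi$ on all narrow links. Hence $\Phi$ is a left inverse to $\Theta'\to\Theta$. The latter map is onto since narrow links span.
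\end{Proof}

\section{The isomorphism with the tangle algebra}

\begin{Theorem}\label{main}
For every compact connected oriented surface and every $n\ge1$, the natural map from its Birman-Wenzl algebra to its tangle algebra is an isomorphism of $\Lambda$-algebras.

If the surface $\Sigma$ has boundary, then $BW_n(\Sigma)$ is a free right $\Theta$-module with basis the elements $b_c(w_1,\dots,w_n)$, where $c$ is a connector and $w_1,\dots,w_n\in\pi_1(\Sigma)$.
\end{Theorem}

\begin{Proof}[ for surfaces with boundary]
Relations (\ref{r7})--(\ref{r9}) hold for tangles, so $\varphi$ extends to $BW_n(\Sigma)$. Let ${\cal S}\subset BW_n(\Sigma)$ be the right $\Theta$-module spanned by the elements (\ref{bc}). By theorem \ref{basis} it is enough to prove that ${\cal S}=BW_n(\Sigma)$.

The group $F_n$ is generated by $F_1$ and the $g_i$. Relations (\ref{r7}) and (\ref{r9}) move elements of $\Theta$ to the right past these generators and the $e_i$. It therefore suffices to show that every word of $W_n$ has its image in ${\cal S}$. The same relations show that inserting an element of $\Theta$ between any two letters of (\ref{bc}) gives an element of ${\cal S}$.

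A word equals $\psi(T)$ for a narrow tangle $T$. At the top and at the bottom insert a braid which pushes the ends along their leads into $\Sigma_0$, together with its inverse. Shrink the part between the two outer braids into $\Sigma_0$, preserving levels. After a perturbation and some twists, $T$ is a narrow lift of a based shadow.

We use induction on the number of crossings of this shadow. By lemmas \ref{heights} and \ref{lifts}, we may replace the height function, modulo terms with fewer crossings, by any layered function with its circles in a suitable order. We choose it so that the arcs form a tangle $T_c(\gamma)$, and the circles lie in the gap just below the bands of the $j$ top arcs.

On the shadow of each circle choose the first point $q$ met by some generic path from $U$. Let the circle descend all the way round from $q$ and then return steeply. On the levels of this circle, all other strings lie over $U$. We can thus pull the steep part along the chosen path into $U$, preserving levels. The circle becomes the closure of some $v\in F_1$.

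If there are circles then $j\ge1$, so a guide of $T_c(\gamma)$ crosses the gap. Put it at $p_1p_2$ with its mark in the gap, so that $x_j=x_j'e_1x_j''$. Interrupting this guide at each of the $m$ circles gives
\begin{equation}\label{form}
\psi(T)=x_0w_1\cdots w_j\,x_j'\,(e_1v_1e_1\cdots v_me_1)\,x_j''\,w_{j+1}\cdots w_nx_n .
\end{equation}
By (\ref{r8}) the bracket equals $\theta_{v_1}\cdots\theta_{v_m}e_1$ in $BW_n(\Sigma)$. Hence $\psi(T)$ has its image in ${\cal S}$.
\end{Proof}

For closed surfaces we first interpret the right-hand side of (\ref{r11}).

\begin{Lemma}\label{ring}
In $MT_n(\Sigma)$ we have
\[ \varepsilon(v^{(n+1)})=\theta_v+z\sum_{i=1}^n\bigl(\lambda^{-1}v^{(i)}-\bar v^{(i)}\bigr). \]
\end{Lemma}

\begin{Proof}
Straightening a zigzag shows that $ZE_1=\varepsilon(ZE_1)E_1$ for $Z\in MT_2$. So $G_iv^{(i)}E_i=\bar v^{(i)}E_i$ holds for $i=1$. It follows for all $i$ by induction, because $G_{i+1}$ commutes with $MT_i$ and
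\begin{align*}
G_{i+1}G_iv^{(i)}G_iE_{i+1}
&=G_{i+1}G_iG_{i+1}^{-1}v^{(i)}E_iE_{i+1}
=G_i^{-1}G_{i+1}G_iv^{(i)}E_iE_{i+1}\\
&=G_i^{-1}\bar v^{(i)}G_{i+1}E_iE_{i+1}
=G_i^{-1}\bar v^{(i)}G_i^{-1}E_{i+1}.
\end{align*}
For $x\in MT_i$ we have $\varepsilon(G_ixG_i^{-1})=\varepsilon(x)$, $\varepsilon(G_ix)=\lambda^{-1}x$ and $\varepsilon(xE_i)=x$. Expanding the last factor of $G_iv^{(i)}G_i$ by the skein relation now gives
\[ \varepsilon(v^{(i+1)})=\varepsilon(v^{(i)})+z\bigl(\lambda^{-1}v^{(i)}-\bar v^{(i)}\bigr). \]
Sum over $i$.
\end{Proof}

\begin{Proof}[ of theorem \ref{main} for closed surfaces]
Identify $BW_n(\Sigma)$ with $MT_n(\Sigma)$, and let $J$ be the ideal generated by the relations (\ref{r10}) and (\ref{r11}). We must show that $J$ is the kernel of the surjection $MT_n(\Sigma)\to MT_n(\widehat\Sigma)$.

For $w\in F_1$ put $w'=g_n\cdots g_1wg_1^{-1}\cdots g_n^{-1}$. Then $\varepsilon(w')=\theta_w$ and $w'\omega^{(n+1)}=(w\omega)^{(n+1)}$. By lemma \ref{ring}, relation (\ref{r11}) for $v=w\omega$ reads
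\[ \varepsilon(w')=\lambda^2\varepsilon(w'\omega^{(n+1)}). \]
The braids $\omega^{(n+1)}$ and $\omega^{(n+2)}$ commute, and $\omega^{(n+1)}\omega^{(n+2)}g_{n+1}^2$ carries $p_{n+1}p_{n+2}$ round the cap as a ribbon. Hence
\[ \lambda^2\omega^{(n+1)}E_{n+1}=(\omega^{(n+2)})^{-1}E_{n+1}. \]
So (\ref{r11}) says exactly that $\varepsilon(w')$ is unchanged when its closing string is taken round the cap by $(\omega^{(n+2)})^{-1}$. This holds over $\widehat\Sigma$, as does (\ref{r10}). Thus $J$ lies in the kernel.

Conversely, put isotopies in general position with respect to the vertical line over the centre of the cap. This shows that the kernel is spanned by differences $D-D'$, where $D'$ is obtained by sliding a strand of $D$ across the cap. After an isotopy, $D$ is a based diagram and $D'$ is its sum with a curve parallel to $\partial\Sigma$ along a short flat band. We place the band at a corner of $\Sigma_0$, on the side of $U$ along which the moving string of $w'$ travels.

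The diagrams $D$ and $D'$ have the same crossings. By induction on their number, we may choose the overpasses as we please in proving that $D-D'\in J$.

Suppose that the band is attached to an arc with a top end; for a bottom arc, invert the heights in what follows. Make the arc descend, above the rest of the diagram, from this end until just past the band. Then $D=bT$ and $D'=b'T$, where $b,b'\in F_n(\Sigma)$ have the same image in $F_n(\widehat\Sigma)$. By general position the kernel of $F_n(\Sigma)\to F_n(\widehat\Sigma)$ is normally generated by $\omega^{(n)}$. So $D-D'\in J$.

Suppose instead that the band is attached to a circle. Put this circle above everything else, descending all the way round from the band and returning steeply there. Moving the steep part over $p_{n+2}$ gives $D=\varepsilon(w')T$ for some $w$ and $T$. The slide inserts $(\omega^{(n+2)})^{\pm1}$ in the closing string. The two directions of descent give opposite signs, so we may take the sign to be negative. Then $D-D'\in J$ by (\ref{r11}).
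\end{Proof}

\section{A finite presentation with four extra strings}

We return to the finitely presented algebra $W_n(\Sigma)$. The surface may be closed.

\begin{Theorem}\label{four}
For every $\Sigma$ and every $n\ge5$, the map $\varphi$ restricts to an isomorphism of left ideals
\[ W_n\,e_1e_3\longrightarrow MT_n\,E_1E_3 . \]
\end{Theorem}

\begin{Proof}
Write $E_1E_3=V'V$, where the $(n,n-4)$-tangle $V'$ contains the two minima and the $(n-4,n)$-tangle $V$ contains the two maxima. Put $X=E_2E_4V'$ and $f=e_2e_4e_1e_3$. Then $VX=1$ and $\varphi(f)=XV$.

The function $T\mapsto\psi(TV)$ on narrow $(n,n-4)$-tangles has properties (ii) and (iii) of proposition \ref{word}. Every shadow of an $(n,n-4)$-tangle has at most $n-4$ through arcs. It therefore has narrow lifts, and by lemma \ref{heights}(iii) any two of them are joined by a narrow path. Lemmas \ref{lifts} and \ref{extend} give a linear map
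\[ \Phi:MT(n,n-4)\to W_n \]
with $\Phi(T)=\psi(TV)$ for all narrow lifts, and hence for all narrow tangles.

By proposition \ref{word}(i) we have $\Phi(\varphi(x)V')=xe_1e_3$ for $x\in W_n$. Thus each $y\in W_ne_1e_3$ satisfies $y=\Phi(\varphi(y)X)$, which proves injectivity. Since narrow tangles span, $\varphi\Phi(T)=TV$ for all $T\in MT(n,n-4)$. Every element of $MT_nE_1E_3$ has the form $TV=TV\varphi(f)=\varphi(\Phi(T)f)$, which proves surjectivity.
\end{Proof}

\begin{Corollary}\label{corner}
For every $\Sigma$ and every $n\ge1$, the element $f=e_2e_4e_1e_3$ of $W_{n+4}(\Sigma)$ is idempotent, and $MT_n(\Sigma)\cong fW_{n+4}(\Sigma)f$.
\end{Corollary}

\begin{Proof}
Relations (\ref{r3}) and (\ref{r4}) give $e_1e_3f=e_1e_3$. So $f^2=f$ and $W_{n+4}f=W_{n+4}e_1e_3$. By the theorem, $\varphi$ maps $fW_{n+4}f$ isomorphically onto $XV\,MT_{n+4}\,XV$. Since $VX=1$, the map $T\mapsto XTV$ is an isomorphism from $MT_n$ onto this algebra.
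\end{Proof}

The induction in \cite{M} is organised by the two-sided ideals generated by $e_1e_3\cdots e_{2k-1}$. For $k\ge2$ its conclusion survives on all surfaces with boundary.

\begin{Corollary}
If $\Sigma$ has boundary and $n\ge5$, then $\varphi$ is injective on the two-sided ideal of $W_n$ generated by $e_1e_3$.
\end{Corollary}

\begin{Proof}
The ideal is spanned by elements $\psi(T)$ where $T$ is narrow and has a regular level with at most $n-4$ points. The deformations in lemma \ref{heights}(i) and (ii), and the smoothings in lemma \ref{lifts}, preserve the existence of such a level. The reduction in section 6 therefore expresses the ideal in terms of elements (\ref{form}) in which $c$ has $j\ge2$ top arcs.

A second guide now crosses the gap. Put it at $p_3p_4$ with its mark there, so that the bracket in (\ref{form}) becomes $y=e_1v_1e_1\cdots v_me_1e_3$. By theorem \ref{four}, $y$ is the unique element of $W_ne_1e_3$ mapping to $\theta E_1E_3$, where $\theta=\theta_{v_1}\cdots\theta_{v_m}$. It thus depends linearly on $\theta\in\Theta$.

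In theorem \ref{basis} take $j(c)$ to be the number of top arcs. We have shown that the restriction of $\beta$ to the summands with $j\ge2$ lifts to a linear map into $W_n$ whose image contains the ideal. Since $\beta$ is injective, $\varphi$ is injective on this image.
\end{Proof}

Finally we show that theorem \ref{four} and corollary \ref{corner} are sharp.

\begin{Theorem}
Suppose that $\Sigma$ is neither a disc nor a sphere.
\begin{itemize}
\item[(i)] The algebra $MT_n$ is not finitely generated, so $\varphi:W_n\to MT_n$ is not onto.
\item[(ii)] For $n\ge2$ the map $\varphi:W_ne_1\to MT_nE_1$ is not an isomorphism. For $n\ge3$, neither is the induced map $f'W_nf'\to MT_{n-2}$, where $f'=e_2e_1$.
\end{itemize}
\end{Theorem}

\begin{Proof}
Specialise $\Lambda\to{\bf Z}$ by $z=0$ and $\lambda=\delta=1$, with kernel $\mathfrak m$. Homotopic tangles are equal modulo $\mathfrak m$. Take a variable $x_\gamma$ for each non-trivial free homotopy class $\gamma$ of unoriented closed curves. There are infinitely many, since $H_1(\Sigma)$ is infinite.

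(i) Send a tangle with $n$ through arcs to the product of the variables of its essential circles, and send all other tangles to $0$. This defines a ring homomorphism from $MT_n$ onto the polynomial ring in all the $x_\gamma$, which is not finitely generated.

(ii) Consider a word in $F_n$ and the $e_i$ whose tangle has exactly $n-2$ through arcs. No level can meet two of its circles, so they are ordered by height. Send the word to the corresponding ordered product in the free algebra ${\bf Z}\langle x_\gamma\rangle$, omitting inessential circles. Send all other words to $0$.

After specialisation, each relation of $W_n$ replaces a slab of the tangle by a homotopic one. The only circle inside such a slab is the inessential one in (\ref{r2}). Every other circle has a point outside the interior of the slab, and these points determine the order of the circles. We therefore have a linear map $\mu:W_n/\mathfrak mW_n\to{\bf Z}\langle x_\gamma\rangle$.

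Let $b,b'\in F_n$ take the first string round loops in distinct non-trivial classes $\gamma,\gamma'$, and put
\[ d=e_1be_1b'e_1-e_1b'e_1be_1 . \]
Then $\mu(d)=x_\gamma x_{\gamma'}-x_{\gamma'}x_\gamma\ne0$. In each of the two tangles, stretch the uppermost cup down past the circles. This gives $\varphi(d)=(T-T')E_1$, where both $T$ and $T'$ are homotopic to the union of $n$ vertical strings with $\gamma$ and $\gamma'$. So $\varphi(d)\in\mathfrak m\,MT_nE_1$. If $\varphi$ were an isomorphism on $W_ne_1$ we would have $d\in\mathfrak mW_n$, contradicting $\mu(d)\ne0$. The same argument applies to $e_2d\in f'W_nf'$.
\end{Proof}

\end{document}
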